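# Paying for Originality, Not for Priority: The Exact Limits of Attribution in a Publisher Content Marketplace

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how much costly reporting a content marketplace can sustain when published facts can be copied for free. Publishers make hidden investments that affect which facts they find and when. Suppose some investment plan produces value $1$ at cost $\kappa$. Paying each fact's first publisher a share $\max\{1/2,\sqrt\kappa\}$ of its value guarantees, in every equilibrium, welfare $1/2-\kappa$ for $\kappa\le 1/4$ and $(1-\sqrt\kappa)^2$ otherwise. Our main result is that no mechanism based on the publication record has a better guarantee. This holds even if the platform knows every publisher's technology, selects the equilibrium, and spends $o(n)$ times the value of all content, where $n$ is the number of publishers.

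An arbitrarily small amount of secrecy removes the barrier. If the platform seals a random sample of filings and pays for lead time over the next independent discovery, the best equilibrium approaches the first best with no expected deficit. We also find the exact guarantee that sealed filings allow in the worst equilibrium.

## 1 Introduction

Newsrooms have long competed for the scoop. Being first is easy to observe, so it serves as evidence of having done the work. It is weak evidence of having added value. An outlet that beats its rivals to an announcement by a minute looks, in the record, like an outlet that uncovered something nobody else would have found.

The difference matters once platforms pay for the facts in AI-generated answers. Mobius et al. (2026) propose an index that records who published each fact, or *block*, and when. They compare three payment rules: equal sharing among all carriers (Equal), payment to the first publisher (Provenance), and payment for completing an answer (Completer). They leave three matters open. They do not model investment, they do not determine the size of the payment pool, and they note that their index measures priority and cannot certify originality.

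Which rule should a marketplace use if its purpose is to fund reporting, and how much should it pay? This paper makes four contributions.

**Contribution 1: Exact welfare guarantees.** We allow arbitrary finite sets of hidden investments and arbitrary correlation among discoveries. Suppose some plan yields value $1$ at cost at most $\kappa\in(0,1)$. Define

$$
g(\kappa)=\max_{0\le\theta\le1}\Big(\frac{\theta}{1+\theta}-\kappa\theta\Big)=\begin{cases}\frac12-\kappa,&\kappa\le\frac14,\\(1-\sqrt\kappa)^2,&\kappa\ge\frac14,\end{cases}
$$

$$
h(\kappa)=\max_{0\le\theta\le1}\big(1-e^{-\theta}-\kappa\theta\big)=\begin{cases}1-\frac1e-\kappa,&\kappa\le\frac1e,\\1-\kappa+\kappa\ln\kappa,&\kappa\ge\frac1e.\end{cases}
$$

Table 1 gives the welfare that a platform can guarantee without fines or deficits. Each entry is reached or approached by a simple rule. None can be improved, even by a mechanism tailored to the market.

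| | In every equilibrium | In the best equilibrium |
|---|---|---|
| Discoveries are published at once | $g(\kappa)$ | $g(\kappa)$ |
| Filings may be sealed | $h(\kappa)$ | $1-\kappa$ |

*Table 1: Optimal welfare guarantees. At $\kappa=1/2$ the three values are $0.086$, $0.153$ and $0.5$.*

**Contribution 2: An optimal rule and pool size.** Provenance attains $g(\kappa)$ when publishers receive the share $\max\{1/2,\sqrt\kappa\}$ of delivered value. Equal and Completer guarantee nothing once there are enough copiers.

**Contribution 3: A limit on every use of the index.** We construct markets in which no function of the publication record can usefully separate digging for new facts from racing to the same ones. Individual contracts, exclusive licences, secret experiments and more data all fail. Beating $g(\kappa)$ by a constant requires payments of order $n$ times total value. That is the order of paying every publisher for everyone's output. As $\kappa\to1$, the attainable fraction of the surplus tends to zero.

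**Contribution 4: A way to price originality.** The missing information is when someone else would have found the block, and publication destroys it. Sealing a small random sample of blocks recovers enough of it to support nearly efficient investment. The resulting rule needs no knowledge of costs, and it rewards neither copying nor false names.

**Roadmap.** Section 2 discusses earlier work and Section 3 sets out the model. Sections 4 and 5 treat open publication and sealed filings. Section 6 concludes. Appendix A contains the proofs.

## 2 Related literature

**Compensation for content.** Anagnostides et al. (2026) bound the price of anarchy of rules that divide a budget among contributors with private costs. There, contributions are observed and the objective is gross value. Dai et al. (2026) obtain efficient creator effort from a two-part tariff in a model with quadratic costs. Here the objective is value net of cost, and copying hides each publisher's contribution.

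**Races and the reward for discovery.** Arrow (1962) posed the problem of appropriating the value of information. Loury (1979) showed that a prize for being first can induce wasteful racing. Shapiro (2008) argues that independent invention should reduce an inventor's reward, and Kleinberg and Oren (2011) study how credit directs research. Kremer (1998) uses an occasional random departure from public release to elicit the value of a patent. Our audit is in that spirit, but it measures the time to rediscovery.

**Utility design.** Without costs, Vetta (2002) proves a guarantee of $1/2$ for valid utility games, and Gairing (2009) designs a rule for covering games that guarantees $1-1/e$. These are $g(0)$ and $h(0)$. Our welfare guarantees use their method, in the smoothness form of Roughgarden (2015). The schedule in Section 5.3 extends Gairing's rule and is related to the potential of Filmus and Ward (2014). The expression $1-\kappa+\kappa\ln\kappa$ also arises in centralized maximization of submodular value minus cost (Jin et al., 2021).

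Paying marginal contributions is a standard way to support the optimum (Marden and Wierman, 2013; see Nakajima, 2026, for an application to search). It presumes that independent duplicates can be observed, which is exactly what copying prevents.

**Hidden actions.** Carroll (2015) obtains the square-root share and the quantity $(1-\sqrt\kappa)^2$ as the profit guarantee of a principal who faces one agent with an unknown technology. We find the same quantity as a limit on total welfare when the technology is known. Our impossibility result is related to moral hazard in teams (Holmström, 1982), to distorted performance measures (Baker, 1992), and to the non-identifiability of competing risks (Tsiatis, 1975). The idea that aggregate noise hides a small player is due to work such as Fudenberg, Levine and Pesendorfer (1998). To our knowledge, the urn construction of Section 4.3 and the resulting exact bound over all mechanisms are new.

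## 3 The Reporting Market

### 3.1 Blocks, investments and welfare

There are $n$ risk-neutral publishers and finitely many blocks. Block $b$ is worth $v_b(t)\ge0$ if it first becomes available at time $t\in\mathbb R$. One can think of $v_b(t)$ as its total value in the queries that arrive after $t$. The function $v_b$ is bounded, nonincreasing and known to the platform. We set $v_b(\infty)=0$. Values add across blocks, as in the linear reading model of Mobius et al.

Publishers simultaneously choose hidden actions, such as a staffing plan or a set of beats. Publisher $i$ chooses $a_i$ from a finite set at cost $c_i(a_i)\ge0$. Nature independently draws a state $\omega$. The time at which $i$ would find $b$ by its own work is $t_{ib}(a_i,\omega)\in\mathbb R\cup\{\infty\}$. Every publisher has an *idle* action that costs nothing and finds nothing. Write

$$
y_{ib}(a_i)=v_b\big(t_{ib}(a_i,\omega)\big),\qquad V(a)=\mathbb E\sum_b\max_i y_{ib}(a_i),\qquad C(a)=\sum_i c_i(a_i).
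$$

A **$\kappa$-market** is a market with a profile $o$ such that $V(o)=1$ and $C(o)\le\kappa$. *Welfare* is expected delivered value minus expected cost.

### 3.2 Open and sealed mechanisms

Under open publication, a block becomes public when it is first found, and anyone may then copy it. A publisher that has been scooped does not learn when it would have found the block. All that anyone learns about $\omega$ is therefore the **record** $R$. For each block, $R$ lists the first publishers and their time, or states that nobody found it.

An **open mechanism** draws a secret random seed $\rho$. Before investment, it may send each publisher one of finitely many private messages, depending on $\rho$. It then pays publisher $i$ an arbitrary amount $\pi_i(\rho,R)$. Its delivered value is $V(a)$.

A **sealed mechanism** may also withhold filings from the public. Other publishers then continue to work, and their filings reveal their own discovery times. In our upper bounds, a sealed mechanism sees all realized discovery times for free. In our constructions, it loses the whole value of every block it seals.

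All expected payments are assumed finite. An *equilibrium* is a possibly mixed Nash equilibrium of the induced game, with strategies that may depend on the messages. A mechanism is **feasible** if its payments are nonnegative and, in equilibrium, their expected total is at most the expected delivered value.

### 3.3 The four guarantees

**Theorem 1 (The optimal guarantees).** *Fix $\kappa\in(0,1)$, $\varepsilon\in(0,1)$ and a cell of Table 1.*

1. *A feasible mechanism of that row, using only $\kappa$, $\varepsilon$ and the block values, achieves the entry minus $\varepsilon$ in every $\kappa$-market. In the open row the entry is achieved exactly.*
2. *In some $\kappa$-market, no feasible mechanism of that row achieves more than the entry plus $\varepsilon$, even if it is designed with full knowledge of the market.*

Our guarantees for every equilibrium also hold for *coarse correlated equilibria*. These are distributions over profiles under which no publisher gains by committing in advance to a fixed action. They include the limiting outcomes of no-regret learning. Each guarantee follows from one inequality.

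**Lemma 1.** *Consider a mechanism with no messages and nonnegative payments. At profile $a$, let $D(a)$ be its expected delivered value and $\Pi_i(a)$ its expected payment to $i$. Suppose that $\theta\in[0,1]$ and that, for all profiles $a$ and $o$,*

$$
D(a)-\sum_i\Pi_i(a)+\theta\sum_i\Pi_i(o_i,a_{-i})\ \ge\ \lambda V(o).\tag{1}
$$

*Then every coarse correlated equilibrium has welfare at least $\lambda V(o)-\theta C(o)$, for every $o$.*

## 4 Open Publication

### 4.1 Provenance and the size of the pool

*Provenance at share $p$* pays $p\,v_b(t)$ to whoever first publishes $b$, at time $t$, and splits ties evenly. It never runs a deficit. A higher share finances more expensive reporting, but it also exposes more value to being competed away in races.

**Proposition 1 (The guarantee of Provenance).** *For $p\in[1/2,1]$, every coarse correlated equilibrium has welfare at least $(1-p)\big(V(o)-C(o)/p\big)$, for every profile $o$. In a $\kappa$-market, the share $p=\max\{1/2,\sqrt\kappa\}$ guarantees $g(\kappa)$.*

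**Remark 1.** The platform loses at most half of this guarantee if it does not know $\kappa$. The proof of Proposition 1 also shows that its own profit at share $\sqrt\kappa$ is at least $(1-\sqrt\kappa)^2/2\ge g(\kappa)/2$. Profit is observable, and welfare is at least profit. A platform that tunes $p$ to maximize profit therefore secures welfare $g(\kappa)/2$.

**Remark 2.** Suppose one publisher can find a single block of value $1$ at cost $\kappa$, and $n-1$ others copy it immediately. Equal and Completer both pay the finder at most $1/n$. For $n>1/\kappa$, nothing is reported.

### 4.2 No open mechanism does better

Provenance is a crude use of the record. A platform might instead estimate each publisher's effect on its rivals, pay team bonuses, or secretly ask some publishers to stay idle. The next theorem covers all such schemes.

**Theorem 2 (Originality cannot be priced from the record).** *Let $0<\delta<\min\{\kappa,1/2\}$ and let $n,M\ge1$ be integers. There is a $\kappa$-market with $n$ publishers, $nM$ blocks, and $V(a)\le1$ for all $a$, with the following property. Every equilibrium of every open mechanism with nonnegative payments has welfare at most*

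$$
g(\kappa)+5\delta+\frac{3B}{\delta^4n},
$$

*where $B$ is the expected total payment in that equilibrium.*

The bound does not depend on $M$, so observing more stories does not help. Bounded fines do not help either. If $\pi_i\ge-F_i$, adding $F_i$ to each payment preserves the equilibria and increases $B$ by $\sum_iF_i$.

The order $n$ of the required subsidy is tight. Paying every publisher the entire delivered value makes a welfare-maximizing profile an equilibrium, at a cost of $n$ times that value.

### 4.3 A market of diggers and chasers

Each publisher can stay idle, *dig* at cost $\kappa/n$, or *chase* at cost $(\kappa-\delta)/n$. Diggers work separate beats. Chasers try to get ahead of other people.

Nature first draws a regime and an integer $L$. Let $\ell=\lceil\delta n\rceil$.

- With probability $1-\delta$ the regime is *ordinary*, and $L$ is the sum of two independent uniform draws from $\{0,\dots,\ell-1\}$.
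- With probability $\delta$ the regime is *quiet*, and $L$ is uniform on $\{0,\dots,2n-1\}$.

There are $M$ stories of $n$ blocks each. For each story independently, nature arranges $2n+L$ distinct tokens in a uniformly random row. Each publisher owns one *beat token* and one *chase token*. The other $L$ are *stop tokens*, which represent a trail going cold. Cut the row after each beat token. This gives $n$ segments, which are the story's blocks in order, and a possibly empty tail that corresponds to no block.

A digger uses its beat token. A chaser uses its chase token in the ordinary regime and its beat token in the quiet regime. A publisher finds a block if the token it uses lies in that block's segment, with no stop token ahead of it in the segment. It finds block $b$ at time $T_b$ plus the token's position in the row.

The $T_b$ are independent of each other and of everything else, with density proportional to $e^{-|t|/\sigma}$, where $\sigma=8n^3M$. Each block is worth $1/(\beta nM)$ at every finite time, where $\beta=\mathbb E[n/(n+L)]$.

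Fix a profile with $k$ chasers. Let $N=n+k+L$ in the ordinary regime and $N=n+L$ in the quiet regime. The first publishers then have a simple distribution.

**Lemma 2 (The urn).** *Fix the regime and $L$. In each story, the first publishers of blocks $1,\dots,n$ are distributed as $n$ successive draws without replacement from an urn of $N$ balls. The urn has one named ball for each non-idle publisher. The other balls are blank, and a blank means that nobody finds the block.*

The urn does not record who is digging. A publisher who switches from digging to chasing only adds a blank ball, exactly as one more stop token would. Since $L$ is uncertain, the switch is almost invisible.

**Lemma 3 (Chasing looks like digging).** *Let $\mathcal L_a$ be the law of the record at profile $a$. For every $i$, every $a_{-i}$ and every event $E$,*

$$
\mathcal L_{(\mathrm{chase},\,a_{-i})}(E)\ \ge\ \Big(1-\frac{3}{\delta^3n}\Big)\,\mathcal L_{(\mathrm{dig},\,a_{-i})}(E).
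$$

The inequality covers every event, however rare, so large prizes for unlikely records cannot get around it. Chasing is slightly cheaper, and therefore almost nobody digs. When a fraction $x$ of publishers chase and the rest are idle, value is about $x/(1+x)$ and cost is about $\kappa x$. The largest possible difference is $g(\kappa)$.

## 5 Sealed Filings

### 5.1 Random audits

Publishers now file their discoveries with the platform. Each block is secretly selected for audit with probability $\varepsilon$, independently of everything else. An unselected block is released at its first filing and carries no payment. Filings of a selected block stay sealed.

For $z\ge0$, let $k_b(z)$ be the number of publishers with $y_{ib}>z$. These are the publishers who had the block in time to deliver that slice of its value. A *schedule* is a nonincreasing function $f\ge0$ on the positive integers with $kf(k)\le1$. By convention $kf(k)=0$ at $k=0$. For an audited block, publisher $i$ receives

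$$
\frac{1-\varepsilon}{\varepsilon}\int_0^{y_{ib}}f\big(k_b(z)\big)\,dz .
$$

Consequently,

$$
D(a)=(1-\varepsilon)V(a),\qquad \Pi_i(a)=(1-\varepsilon)\,\mathbb E\sum_b\int_0^{y_{ib}}f\big(k_b(z)\big)\,dz.\tag{2}
$$

The condition $kf(k)\le1$ gives $\sum_i\Pi_i(a)\le D(a)$, so every schedule is feasible.

### 5.2 Paying for lead time

The *lead-time schedule* has $f(1)=1$ and $f(k)=0$ for $k\ge2$. It pays the first filer in proportion to $v_b(t_1)-v_b(t_2)$, where $t_1$ and $t_2$ are the first two filing times. A one-minute scoop earns a minute's worth of value, and a true exclusive earns all of it.

Call a market *$q$-diffuse*, for $q<1$, if there is a common shock $\xi$ with two properties. Given $\xi$, the discovery times of different publishers are independent. Given $\xi$, no action finds any particular block with probability above $q$.

**Proposition 2 (Lead time supports efficient investment).**

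1. *Under the lead-time schedule, $(1-\varepsilon)V(a)-C(a)$ is an exact potential. Its maximizer is a pure equilibrium with welfare $\max_a\{(1-\varepsilon)V(a)-C(a)\}$.*
2. *In a $q$-diffuse market, scale the schedule by $1-q$. Then every coarse correlated equilibrium has welfare at least $(1-\varepsilon)(1-q)^2V(o)-C(o)$, for every $o$.*

Part 1 applies to the market of Theorem 2. There, any positive audit rate supports welfare $1-\kappa-\varepsilon$, while open mechanisms are held near $g(\kappa)$.

### 5.3 Protecting the worst equilibrium

Outside diffuse markets, publishers may coordinate badly. A small reward for independent duplicates helps them escape such equilibria. For $\theta\in[0,1]$, define

$$
f_\theta(k)=\int_0^1e^{-\theta u}u^{k-1}\,du .
$$

At $\theta=0$ this is Equal, applied to independent discoverers only. At $\theta=1$ it is Gairing's rule, up to scale.

**Proposition 3 (Tilted equal sharing).** *Under $f_\theta$, every coarse correlated equilibrium has welfare at least $(1-\varepsilon)(1-e^{-\theta})V(o)-\theta C(o)$, for every $o$. In a $\kappa$-market, $\theta=\min\{1,\ln(1/\kappa)\}$ guarantees $h(\kappa)-\varepsilon$.*

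**Proposition 4 (No mechanism protects it better).** *For every $n$, there is a $\kappa$-market with $n$ publishers in which every sealed mechanism has an equilibrium with welfare at most $h(\kappa)+1/(2n)$. This holds with no restriction on the sign or size of payments.*

### 5.4 Manipulation

So far publishers have filed promptly and under one name. They have no unilateral reason to do otherwise, provided shares fall quickly enough with the number of filers. Halving shares to deter false names is a known device (Mazorra and Della Penna, 2023). Here it costs very little.

**Proposition 5 (Honest filing).** *Suppose the other publishers file each block as soon as they learn it and disclose it to nobody else.*

1. *Under any schedule, a publisher cannot gain by copying, delaying, withholding or leaking a block. If $f(k+1)\le f(k)/2$ for all $k$, it also cannot gain by filing under several names. The lead-time schedule satisfies this condition.*
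2. *For each $\theta\in[0,1]$, some schedule satisfying this condition guarantees welfare $(1-\varepsilon)(1-e^{-\theta}-0.008)V(o)-\theta C(o)$ in every coarse correlated equilibrium.*

### 5.5 Limitations

Investments are sunk before discoveries occur. This describes staffing and beats better than it describes following up a rival's story. Values are additive, so we do not cover readers who need a complete answer. Theorem 2 is a worst-case statement, and the record may be more informative in particular markets.

Audits require publishers to honor the seal. They also make individual payments random and balance the budget only in expectation. Proposition 5 does not cover independent discoverers who collude to suppress a second filing. Finally, the two entries in the sealed row of Table 1 come from different schedules, and we do not claim that one rule attains both.

## 6 Conclusion

For a marketplace that can only consult the publication record, paying the first publisher a share $\max\{1/2,\sqrt\kappa\}$ of value has the best possible welfare guarantee. That guarantee is weak when reporting is expensive, and no refinement of the attribution formula can improve it. To do better without a large subsidy, the marketplace must change what it observes. Sealing a small random sample of filings reveals how long the world would have waited for each sampled fact, and that is enough to support nearly efficient reporting.

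## Appendix A: Proofs

### Lemma 1

Let $U$ be the publishers' total expected profit in the equilibrium. Deviating to the idle action shows that $U\ge0$. Deviating to $o_i$ and summing over $i$ shows that

$$
U\ge\mathbb E\sum_i\Pi_i(o_i,a_{-i})-C(o).
$$

Welfare equals $\mathbb E[D(a)-\sum_i\Pi_i(a)]+U$. Since $U\ge\theta U$, inequality (1) gives the claim. ∎

### Proposition 1

Let $Y_b(a)=\max_jy_{jb}(a_j)$. If $y_{ib}(o_i)>Y_b(a)$, then at $(o_i,a_{-i})$ publisher $i$ is strictly first on $b$, because $v_b$ is nonincreasing. Its payment on $b$ is therefore always at least $p\,(y_{ib}(o_i)-Y_b(a))^+$. The sum of these terms over $i$ is at least $p\,(Y_b(o)-Y_b(a))$. Hence

$$
\sum_i\Pi_i(o_i,a_{-i})\ge p\big(V(o)-V(a)\big).\tag{3}
$$

Also $D(a)-\sum_i\Pi_i(a)=(1-p)V(a)$. So (1) holds with $\theta=(1-p)/p\le1$ and $\lambda=1-p$. Substituting $p=\max\{1/2,\sqrt\kappa\}$ gives $g(\kappa)$.

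For Remark 1, note that (3) holds for every $p\in(0,1]$. Let $\bar V$ be the equilibrium value. Then $p\bar V\ge U\ge p(1-\bar V)-\kappa$, so $\bar V\ge(1-\kappa/p)/2$. At $p=\sqrt\kappa$ the platform's profit $(1-p)\bar V$ is at least $(1-\sqrt\kappa)^2/2$. This is at least $g(\kappa)/2$, because $(1-\sqrt\kappa)^2$ is the maximum of $\theta/(1+\theta)-\kappa\theta$ over all $\theta\ge0$. ∎

### Lemma 2

Delete the unused chase tokens from the row. What remains is a uniformly random order of the $n$ beat tokens and $m=N-n$ other tokens. Call the first remaining token of each segment its *head*.

If the head is in use, its owner is the block's first publisher. If the head is a stop token, nobody finds the block. If the head is an unused beat token, it is alone in its segment, and again nobody finds the block. Each non-idle publisher uses exactly one token. It therefore suffices to show that the tuple of heads is uniform over ordered $n$-tuples of distinct tokens.

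Fix such a tuple, and suppose $r$ of its entries are not beat tokens. We count the orders that produce it.

- Each of the $n-r$ segments headed by a beat token consists of that token alone.
- The other $r$ beat tokens close the other $r$ segments, in $r!$ ways.
- The remaining $m-r$ tokens are inserted one at a time, either between the head and the closing token of one of those $r$ segments or into the tail. There are $r+1$ gaps at first, and each insertion adds one. This gives $(r+1)(r+2)\cdots m=m!/r!$ ways.

The total is $m!$, whatever the tuple. ∎

### Lemma 3

Assume $3/(\delta^3n)<1$, since otherwise there is nothing to prove. Let $a=(\mathrm{dig},a_{-i})$ have $k\le n-1$ chasers, and let $a'=(\mathrm{chase},a_{-i})$. Both profiles have the same set $S$ of non-idle publishers.

*Step 1: the size of the urn.* In the ordinary regime, $L$ has the triangular mass function

$$
\tau(j)=\frac{(\ell-|j-\ell+1|)^+}{\ell^2}.
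$$

It is supported on $\{0,\dots,2\ell-2\}$ and satisfies $|\tau(j)-\tau(j-1)|\le1/\ell^2\le1/(\delta n)^2$. With $k$ chasers, $N-n$ has mass function

$$
\mu_k(j)=(1-\delta)\,\tau(j-k)+\frac{\delta}{2n}\mathbf 1\{0\le j<2n\}.
$$

If $\tau(j-k)=0$, then $\mu_{k+1}(j)\ge\mu_k(j)$. Otherwise $0\le j\le k+2\ell-2<2n$, because $2\ell-2<2\delta n<n$. In that case $\mu_k(j)\ge\delta/(2n)$ and $\mu_k(j)-\mu_{k+1}(j)\le1/(\delta n)^2$. So for every $j$,

$$
\mu_{k+1}(j)\ge\Big(1-\frac2{\delta^3n}\Big)\mu_k(j).\tag{4}
$$

*Step 2: the record without time shifts.* Let $\nu_a$ be the law of the record when the time of each published block $b$ is replaced by $T_b$. Given the regime and $L$, the stories are independent. By Lemma 2,

$$
\nu_a=\sum_j\mu_k(j)\,\nu_{S,n+j},
$$

where the law $\nu_{S,N}$ depends only on $S$ and $N$. The same formula holds for $\nu_{a'}$ with $\mu_{k+1}$ in place of $\mu_k$. By (4), $\nu_{a'}\ge\big(1-2/(\delta^3n)\big)\nu_a$ as measures.

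*Step 3: restoring the shifts.* Condition on the regime and on all the rows. This fixes the first publishers. Each true publication time is $T_b$ shifted by a constant less than $4n$, and there are at most $nM$ published blocks. The shifts change the joint density of the times by a factor between $e^{-4n^2M/\sigma}$ and $e^{4n^2M/\sigma}$, and $4n^2M/\sigma=1/(2n)$. Averaging over the conditioning gives

$$
e^{-1/(2n)}\nu_a\le\mathcal L_a\le e^{1/(2n)}\nu_a,
$$

and likewise for $a'$. Therefore

$$
\mathcal L_{a'}\ge e^{-1/n}\Big(1-\frac2{\delta^3n}\Big)\mathcal L_a\ge\Big(1-\frac3{\delta^3n}\Big)\mathcal L_a.\qquad∎
$$

### Theorem 2

*Step 1: the value of a profile.* Let $a$ have $d$ diggers and $k$ chasers. By Lemma 2, each block is published with conditional probability $(d+k)/N$. Hence

$$
V(a)=\frac1\beta\,\mathbb E\Big[\frac{d+k}{N}\Big].
$$

Since $d+k\le n$ and $N\ge n+L$, we have $V(a)\le1$, with equality when everyone digs. That profile costs $\kappa$, so this is a $\kappa$-market.

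In the ordinary regime $L<2\delta n$, so $\beta\ge(1-\delta)/(1+2\delta)\ge1-3\delta$. Put $x=k/n$. In the ordinary regime $(d+k)/N\le d/n+x/(1+x)$, and in the quiet regime $(d+k)/N\le1$. Thus

$$
V(a)=\beta V(a)+(1-\beta)V(a)\le\frac{x}{1+x}+\frac dn+\delta+3\delta .
$$

Also $C(a)\ge(\kappa-\delta)x\ge\kappa x-\delta$. Since $x\in[0,1]$,

$$
V(a)-C(a)\le g(\kappa)+5\delta+\frac dn.\tag{5}
$$

*Step 2: few publishers dig.* Fix an open mechanism with nonnegative payments and one of its equilibria. Let $\eta=3/(\delta^3n)$. Consider the deviation in which publisher $i$ chases whenever its strategy tells it to dig.

Condition on the seed $\rho$ and on the actions prescribed by the equilibrium strategies. These are independent of $\omega$. Suppose $i$ was to dig. The deviation saves it $\delta/n$. Since $\pi_i(\rho,\cdot)\ge0$, Lemma 3 shows that it loses at most a fraction $\eta$ of its conditional expected payment. The deviation is not profitable, so

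$$
\frac\delta n\Pr(i\text{ digs})\le\eta\,\mathbb E\big[\pi_i\mathbf 1\{i\text{ digs}\}\big]\le\eta\,\mathbb E[\pi_i].
$$

Summing over $i$ gives $\mathbb E[d]/n\le\eta B/\delta=3B/(\delta^4n)$. Taking expectations in (5) completes the proof. ∎

**Remark 3.** The proof is unchanged if payments also depend on copies or reports that publishers choose on the basis of their messages, their own actions and the record. The deviating publisher copies and reports as it would have done had it dug. The later entries of a global index therefore add nothing.

### Proposition 2

*Part 1.* Under the lead-time schedule,

$$
\int_0^{y_{ib}}f(k_b(z))\,dz=\max_jy_{jb}-\max_{j\ne i}y_{jb},
$$

where an empty maximum is zero. By (2),

$$
\Pi_i(a)=(1-\varepsilon)\big(V(a)-V(\mathrm{idle},a_{-i})\big).
$$

The subtracted term does not depend on $a_i$. Any unilateral change in $i$'s profit therefore equals the change in $(1-\varepsilon)V-C$, which is also the welfare. A maximizer exists because the game is finite.

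*Part 2.* Put $p=1-q$. We verify (1) with $\theta=1$ and $\lambda=(1-\varepsilon)p^2$. Fix $b$ and $z$, and condition on $\xi$. Let $x_i$ and $x_i'$ be the conditional probabilities that $y_{ib}(a_i)>z$ and that $y_{ib}(o_i)>z$. Both are at most $q$. Set

$$
X=-\sum_i\ln(1-x_i),\qquad X'=-\sum_i\ln(1-x_i').
$$

For $0\le x\le q$ we have $x\le-\ln(1-x)\le x/p$. Apart from the common factor $1-\varepsilon$, this slice contributes to the three terms of (1) as follows.

- Delivered value contributes $1-e^{-X}$.
- Payments contribute $p\sum_ix_ie^{-X}/(1-x_i)\le Xe^{-X}$.
- Deviations contribute $p\sum_ix_i'\prod_{j\ne i}(1-x_j)\ge p^2X'e^{-X}$.

The slice's contribution to the left side of (1) is therefore at least

$$
1-e^{-X}+(p^2X'-X)e^{-X}\ \ge\ 1-e^{-p^2X'}\ \ge\ p^2\big(1-e^{-X'}\big).
$$

Both inequalities use the concavity of $u\mapsto1-e^{-u}$. The last factor is the conditional probability that $\max_iy_{ib}(o_i)>z$. Integrating over $z$, summing over $b$ and averaging over $\xi$ gives (1). ∎

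### Proposition 3

We first give a criterion for any schedule $f$. Suppose that $\theta\in[0,1]$ and

$$
\mathbf 1\{k\ge1\}-kf(k)+\theta f(k+1)\ge\lambda_0\qquad\text{for all }k\ge0.\tag{6}
$$

We claim that (1) holds with $\lambda=(1-\varepsilon)\lambda_0$.

Fix $\omega$, $b$ and $z$, and let $k=k_b(z)$ at profile $a$. Apart from the factor $1-\varepsilon$, the slice contributes $\mathbf 1\{k\ge1\}-kf(k)\ge0$ to delivered value minus payments. Suppose some $i$ has $y_{ib}(o_i)>z$. At $(o_i,a_{-i})$ at most $k+1$ publishers exceed level $z$, so $i$ earns at least $f(k+1)$ on this slice. By (6), the slice contributes at least $\lambda_0\mathbf 1\{\max_iy_{ib}(o_i)>z\}$ to the left side of (1). Integrating, summing over blocks and taking expectations proves the claim.

The function $f_\theta$ is nonincreasing and at most $1/k$, so it is a schedule. Direct integration gives $\theta f_\theta(1)=1-e^{-\theta}$. Integration by parts gives $kf_\theta(k)=e^{-\theta}+\theta f_\theta(k+1)$ for $k\ge1$. So (6) holds with equality for $\lambda_0=1-e^{-\theta}$, and Lemma 1 applies. The stated $\theta$ attains the maximum that defines $h(\kappa)$. ∎

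### Proposition 4

There are $n$ blocks, each worth $1/n$ at every finite time. Nature draws a uniformly random permutation $\phi$ of the blocks and, independently, $n$ independent uniform blocks $\zeta_1,\dots,\zeta_n$. Publisher $i$ can stay idle, *dig* and find $\phi(i)$, or *wander* and find $\zeta_i$. Both active choices cost $\kappa/n$, and all discoveries occur at time $0$. If everyone digs, value is $1$ and cost is $\kappa$.

Fix a mechanism and remove the digging action. The resulting game is finite, so it has an equilibrium. When nobody else digs, digging and wandering give the same joint law of all realized discovery times, at the same cost. Restoring the digging action therefore creates no profitable deviation.

With $k$ wanderers, welfare is at most $1-(1-1/n)^k-\kappa k/n$. Moreover,

$$
e^{-k/n}-\Big(1-\frac1n\Big)^k\le k\Big(e^{-1/n}-1+\frac1n\Big)\le\frac1{2n}.
$$

Every realization thus has welfare at most $h(\kappa)+1/(2n)$. ∎

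### Proposition 5

*Part 1.* Only audited blocks carry payments, and these are never released, so there is nothing to copy. Fix an audited block and a level $z$. Let $k$ other publishers exceed that level by their own work.

If $y_{ib}\le z$, publisher $i$ cannot file in time under any name and earns nothing on this slice. If $y_{ib}>z$, honest filing earns $f(k+1)$. Delaying or withholding can only forfeit the slice. Leaking can only raise the number of other filers to some $k'\ge k$, and $f(k'+1)\le f(k+1)$. Under the halving condition, filing under $j\ge1$ names earns

$$
jf(k'+j)\le j\,2^{1-j}f(k+1)\le f(k+1).
$$

*Part 2.* Let $\Delta=4+3\theta+\theta^2$ and define

$$
f(1)=\frac{4+\theta}{\Delta},\qquad f(k)=\frac{2^{3-k}}{\Delta}\quad(k\ge2).
$$

This is a schedule, and it satisfies the halving condition. Put $\lambda_0=\theta(4+\theta)/\Delta$, so that $1-\lambda_0=(4-\theta)/\Delta$. Condition (6) holds with equality at $k=0,1,2$. For $k\ge3$ it holds because $kf(k)\le3/\Delta\le1-\lambda_0$.

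Finally, $(4-\theta)e^\theta=\sum_{j\ge0}(4-j)\theta^j/j!\le\Delta+\theta^3/6$. Hence

$$
(1-e^{-\theta})-\lambda_0=\frac{4-\theta}{\Delta}-e^{-\theta}\le\frac16\cdot\theta e^{-\theta}\cdot\frac{\theta^2}{\Delta}\le\frac1{48e}<0.008,
$$

since $\theta e^{-\theta}$ and $\theta^2/\Delta$ both increase on $[0,1]$. Lemma 1 and the criterion (6) give the guarantee. ∎

### Theorem 1

*Open row.* Proposition 1 achieves $g(\kappa)$ in every equilibrium. For the converse, a feasible mechanism has $B\le1$ in the market of Theorem 2. Choosing $\delta$ small and then $n$ large bounds every equilibrium by $g(\kappa)+\varepsilon$. Equilibria exist because the game is finite, so this settles both cells.

*Sealed row, every equilibrium.* Proposition 3 achieves $h(\kappa)-\varepsilon$. Proposition 4, with $n$ large, gives the converse.

*Sealed row, best equilibrium.* Proposition 2 achieves $1-\kappa-\varepsilon$. In the market where one publisher can find one block of value $1$ at cost $\kappa$, no outcome has welfare above $1-\kappa$. ∎
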